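\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{\mathbf{1}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\Maj{\mathrm{Maj}}

\begin{document}

\begin{center}
{\large \bf Success probability for a selectively neutral invader on general graphs:\\
a random fitness landscape need not favor the minority}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract:}\\[1ex]
Two types compete on a graph with $N$ vertices, and each type has an independent fitness $1\pm\delta$ at each vertex. Farhang-Sardroodi, Komarova, Michelen and Pemantle proved that on a line this randomness lifts the averaged fixation probability of a single mutant above $1/N$, and they asked about general graphs. We show that the advantage holds on each fixed graph with $N\ge3$ as $\delta\to0$, but that it is not a general law. For small $\delta$ and all $N\ge C/\delta$, the minimum of the averaged fixation probability over connected, undirected, unweighted graphs is $N^{-1}e^{-\Theta(\delta N)}$. A neutral mutant can thus fare as badly, up to a constant in the exponent, as one that is deleterious at every site. We also determine how the fixation probability can depend on the initial mutant frequency: monotonicity and the symmetry between the types are the only constraints. This holds for every $\delta$ on weighted undirected graphs, and as $\delta\to0$ on unweighted ones.

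\section{Introduction}

A variable environment is widely held to protect rare types. A type that does well in some places and badly in others can build up where it does well, and it gains more from this when rare than when common. The idea goes back to Levene \cite{Lev}. It is central to coexistence theory, both for variation in time \cite{CW} and for variation in space \cite{Che}.

In a finite population the natural test is the probability of fixation. Let the fitnesses of two types be drawn at every site from the same distribution, and average over the draw. Neither type is then better than the other, so one mutant among $N$ individuals might be expected to fix with probability $1/N$. Simulations and exact computations for small Moran models on circles and complete graphs gave larger values \cite{MDLKK,FDNKK,FDKK}. In the closely related voter model with fixed random preferences \cite{MGR}, mean field calculations and simulations indicate that disorder promotes coexistence \cite{BMM}.

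The rigorous result closest to ours is due to Farhang-Sardroodi, Komarova, Michelen and Pemantle \cite{FKMP}. They place the mutant at one end of a line and take fitnesses $1\pm\delta$. When $\delta\sqrt N$ has a positive limit, $N$ times the averaged fixation probability converges to a constant larger than one. Over a range of larger $\delta$ the probability is asymptotic to $\delta/\sqrt{\pi N}$. Their proof relies on the mutants forming an interval. The last of their open problems, and the one they expect to be hardest, is to treat graphs with a vertex of degree at least three.

Heterogeneity is known to be able to harm a mutant when the two types are treated differently, for example when only the mutant's fitness varies \cite{KMN,NKSEC}. It has also been studied for prescribed arrangements of good and bad sites \cite{STKC,NKSEC}. Neither device is available here. The landscape is independent from site to site and exactly symmetric between the types, and only the graph may be chosen. Moreover, in the model of \cite{FKMP} the graph has no effect on fixation when fitness is constant in space, so it is not an amplifier or suppressor in the sense of \cite{LHN}.

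In this paper we determine the range of behavior that general graphs allow. The minority advantage is universal at the lowest order in $\delta$. Beyond that order it can be reversed to an exponential degree, and every frequency dependence compatible with two obvious constraints occurs. The reason is that undirected graphs in a random landscape can compute: they can carry a type in one direction only, and they can take a majority vote.

\section{Model formulation and results}

Let $G$ be a connected undirected graph on $N\geq2$ vertices with positive edge weights $w(u,v)=w(v,u)$. We call $G$ \emph{simple} if all weights are $1$. Each vertex $v$ has a mutant fitness $\mu_v$ and a normal fitness $\nu_v$. These are independent and uniform on $\{1-\delta,1+\delta\}$, where $0<\delta<1$. Each orientation $(u,v)$ of an edge rings at rate $2w(u,v)$. The type at $u$ then takes over $v$, with probability $\mu_v/(\mu_v+\nu_v)$ if it is mutant and $\nu_v/(\mu_v+\nu_v)$ if it is normal. On a path this is the model of \cite{FKMP}.

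Write $\eta_v=1$ for a mutant and $\eta_v=0$ for a normal individual. Then $v$ flips
\begin{equation}\label{eq:rates}
0\to1\ \text{ at rate }\ a_v\sum_u w(u,v)\eta_u,\qquad
1\to0\ \text{ at rate }\ b_v\sum_u w(u,v)(1-\eta_u),
\end{equation}
where $a_v=1+\delta\sigma_v$ and $b_v=1-\delta\sigma_v$. The $\sigma_v$ are IID, equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Our proofs apply to any symmetric law with finite support in $[-1,1]$, other than the point mass at $0$. We refer to $(\sigma_v)$ as the \emph{landscape}.

Let $\varphi(\eta)$ be the probability, for a given landscape, that the mutants fix starting from $\eta$. Let $e_v$ be the configuration with a single mutant at $v$, and put
$$P_G(v)=\E\,\varphi(e_v),\qquad P_G=\frac1N\sum_vP_G(v).$$
The \emph{fixation curve} is $\rho_G(p)=\E\,\varphi(\eta)$, where $\eta$ has IID Bernoulli$(p)$ entries independent of the landscape. Without randomness, $P_G=1/N$ and $\rho_G(p)=p$ on every graph.

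Put $r=(1+\delta)/(1-\delta)$ and let $|\eta|$ be the number of mutants. Across each discordant edge, the rates at which $|\eta|$ rises and falls have ratio in $[1/r,r]$. Hence $r^{|\eta|}$ and $r^{-|\eta|}$ are submartingales, and for every graph and every landscape
\begin{equation}\label{eq:trivial}
\frac{r^{-N}}N\le\frac{r-1}{r^N-1}\le\varphi(e_v)\le\frac{1-r^{-1}}{1-r^{-N}}\le2\delta+\frac1N .
\end{equation}
The lower bound describes a mutant that is deleterious at every site. Our first result says that a neutral mutant can come close to it.

\begin{theorem}[exponential suppression]\label{th:exp}
There are constants $\delta_0,c,C>0$ such that for all $\delta\le\delta_0$ and $N\ge C/\delta$, some connected simple graph $G$ on $N$ vertices satisfies
$$P_G(v)\le\frac{e^{-c\delta N}}N\qquad\text{for every vertex }v.$$
By \eqref{eq:trivial}, the minimum of $P_G$ over such graphs therefore lies between $e^{-3\delta N}/N$ and $e^{-c\delta N}/N$.
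\end{theorem}

In the regime $\delta\asymp N^{-1/2}$ of \cite{FKMP} the bound is $e^{-\Theta(\sqrt N)}$, and for fixed small $\delta$ it is exponential in $N$. In biological terms, the population has a priority effect: whichever type is resident repels the other. On the line, conditioning on $\sum_v\sigma_v=0$ restores the value $1/N$ \cite{FKMP}. That event has probability of order $N^{-1/2}$, so the suppression in Theorem~\ref{th:exp} survives the conditioning once $\delta N\gg\log N$.

The rates \eqref{eq:rates} are attractive \cite{Lig}, and the law of the landscape is symmetric. Every fixation curve therefore belongs to
$$\cR=\{\rho:[0,1]\to[0,1]\text{ continuous and nondecreasing}:\ \rho(0)=0,\ \rho(p)+\rho(1-p)=1\}.$$
Nothing more can be said.

\begin{theorem}[all fixation curves occur]\label{th:curves}
\begin{enumerate}
\item[(a)] For every fixed $\delta\in(0,1)$, the fixation curves of connected weighted undirected graphs are dense in $\cR$ in the uniform norm. Moreover $\inf_G NP_G=0$ over these graphs.
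\item[(b)] For every $\rho\in\cR$ and $\eps>0$ there is a $C$ such that, for all sufficiently small $\delta$, some connected simple graph with at most $C/\delta$ vertices has $\sup_p|\rho_G(p)-\rho(p)|<\eps$.
\end{enumerate}
\end{theorem}

For example, there are graphs on which a type starting at frequency $0.49$ almost never wins. There are others on which being in the minority helps and hurts alternately, as many times as one likes, as $p$ runs from $0$ to $1/2$. Randomness without any systematic fitness difference can imitate arbitrary symmetric frequency dependence in the chance of fixation.

The next result shows why none of this appears in a perturbative calculation.

\begin{theorem}[very weak randomness favors the minority]\label{th:weak}
For every connected weighted graph with $N\ge3$ there is a $\kappa>0$, given by \eqref{eq:kappa}, such that as $\delta\to0$,
$$\rho_G(p)=p+\bigl(\kappa\delta^2+O(\delta^4)\bigr)\,p(1-p)(1-2p),\qquad NP_G=1+\kappa\delta^2+O(\delta^4).$$
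\end{theorem}

The paper is organized as follows. Section~\ref{sec:wires} builds directed edges out of undirected ones. Section~\ref{sec:maj} shows that directed networks in a random landscape can compute a majority. Theorems~\ref{th:curves}(a) and~\ref{th:weak} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:scaling} removes the weights by a scaling limit and proves Theorem~\ref{th:curves}(b). Theorem~\ref{th:exp} is proved in Section~\ref{sec:exp}, and Section~\ref{sec:further} lists further questions. Two technical proofs are deferred to the appendices.

\section{Time scales and one-way edges}\label{sec:wires}

A \emph{network} is a finite set with weights $w(u,v)\ge0$ for $u\ne v$, not necessarily symmetric, and IID positive pairs $(a_v,b_v)$. It evolves by \eqref{eq:rates}. Some vertices may be declared \emph{inputs}, and their types are frozen. For $F:\{0,1\}^k\to\mathbb R$, the multilinear extension of $F$ to $[0,1]^k$ is denoted $\overline F$. Define
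$$u_s(x)=\frac{1-e^{-sx}}{1-e^{-s}},\qquad f(s)=u_s'(0)=\frac s{1-e^{-s}},$$
extended by continuity to $s=0$. This is Kimura's fixation probability \cite{Kim}. Note that $u_s'(1)=f(-s)$ and $f(s)-f(-s)=s$.

We work with two \emph{base laws}. Each comes with a rule for \emph{seeding at density $p$}, in which vertices are made mutant independently given the landscape.
\begin{enumerate}
\item[(W)] $(a_v,b_v)=(1+\delta\sigma_v,1-\delta\sigma_v)$, and $v$ is seeded with probability $p$.
\item[(S)] $(a_v,b_v)=(f(\sigma_v),f(-\sigma_v))$, and $v$ is seeded with probability $u_{\sigma_v}(p)$.
\end{enumerate}
The first is our model. The second will describe a large star in a simple graph. In both, changing the sign of the landscape exchanges the two types and replaces $p$ by $1-p$.

We use the standard reduction of a Markov chain with two time scales; see \cite{Kur,YZB}, and \cite{TI} for its use in subdivided populations. A short proof is in Appendix~\ref{app:avg}.

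\begin{lemma}[averaging]\label{lem:avg}
Let $\cA,\cA'$ be generators on a finite set, and put $\cA_\theta=\cA/\theta+\cA'$ and $\Pi=\lim_{t\to\infty}e^{t\cA}$. Then $e^{t\cA_\theta}\to\Pi e^{t\Pi\cA'\Pi}$ as $\theta\to0$, for each $t>0$. The limit describes a \emph{reduced chain} on the recurrent classes of $\cA$: it makes $\cA'$-jumps from the equilibrium of the current class, and after each jump it relaxes instantly under $\cA$.

If the reduced chain has a unique stationary law, then the stationary laws of $\cA_\theta$ converge to the corresponding mixture of equilibria. If from every state the reduced chain reaches a state that is absorbing for both $\cA$ and $\cA'$, then absorption probabilities and expected occupation times before absorption converge.
\end{lemma}

We also use, without further mention, that unique stationary laws, and absorption probabilities and occupation times of a chain that is certain to be absorbed, depend continuously on the rates.

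Consider a connected undirected network with two marked vertices, a \emph{head} and a \emph{tail}. Let $\varphi^+(v)=\varphi(e_v)$, and let $\varphi^-(v)$ be the probability that a single normal individual at $v$ takes over. Put
$$h^+=a_{\rm head}\varphi^+({\rm head}),\qquad h^-=b_{\rm head}\varphi^-({\rm head}),$$
and define $t^\pm$ in the same way at the tail. These are the rates, per unit weight, at which a weak outside contact at either end converts the whole network. Let $\pi(p)$ be the fixation probability, given the landscape, after seeding at density $p$.

\begin{lemma}[wires]\label{lem:wire}
Under either base law there are connected undirected networks $W_L$, $L\geq1$, built on one IID sequence of sites, such that almost surely
$$h_L^+\to A,\qquad h_L^-\to B,\qquad t_L^\pm\to0,\qquad \pi_L(p)\to\pi_\infty(p).$$
The pair $(A,B)$ is positive and exchangeable, and $\log(A/B)$ has finite nonzero variance. The function $\bar\pi=\E\,\pi_\infty$ is strictly increasing, with $\bar\pi(1-p)=1-\bar\pi(p)$. Finally, $\sum_{v\in W_L}\varphi^+(v)\le\Xi$ for an integrable random variable $\Xi$ not depending on $L$.
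\end{lemma}

\begin{proof}
The wire is a chain of triangles. Start from a single vertex $0$, which is both head and tail. At each step take two new vertices, called $1$ and $2$ for the moment, joined by an edge of weight $1$. Join both to the current tail by edges of weight $\theta$, and make vertex $2$ the new tail. For the new pair in isolation, the conversion rates through its two vertices are
$$\alpha^+_1=\frac{a_1a_2}{a_2+b_1},\qquad\alpha_2^+=\frac{a_1a_2}{a_1+b_2},$$
with $\alpha^-_1,\alpha^-_2$ obtained by exchanging $a$ and $b$. Put $S^\pm=\alpha_1^\pm+\alpha_2^\pm$.

Let $\theta\to0$ at step $j+1$. By Lemma~\ref{lem:avg}, the old part and the new pair first fix separately. If they then disagree, with the pair of type $\pm$, the pair wins with probability
$$q_j^\pm=\frac{2t_j^\pm}{2t_j^\pm+S^\mp}.$$
Write $\Sigma=\sum_v\varphi^+(v)$, and let $\varpi(p)$ be the fixation probability of the isolated pair after seeding. In the limit,
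\begin{align*}
t^\pm_{j+1}&=\alpha_2^\pm q_j^\pm,\qquad h^\pm_{j+1}=h_j^\pm(1-q_j^\mp),\qquad \Sigma_{j+1}\le\Sigma_j+2q_j^+,\\
\pi_{j+1}&=\pi_j\varpi+\pi_j(1-\varpi)(1-q_j^-)+(1-\pi_j)\varpi q_j^+ .
\end{align*}
A finite network has finitely many landscapes. Taking the successive weights small enough, we may therefore arrange that the quantities of $W_L$ are within $1/L$ of their iterated limits after $L$ steps, uniformly in the landscape and in $p$. It remains to study the recursion.

We have $t_{j+1}^+\le\xi_jt_j^+$, where the $\xi_j=2\alpha_2^+/S^-$ are IID and bounded away from $0$ and $\infty$. Since $S^-$ has the law of $S^+$, and $\alpha_1^+,\alpha_2^+$ have the same law,
\begin{equation}\label{eq:amgm}
\E\log\xi_j=\E\log\frac{\sqrt{\alpha_1^+\alpha_2^+}}{(\alpha_1^++\alpha_2^+)/2}<0 .
\end{equation}
The inequality is strict because $\alpha_1^+\ne\alpha_2^+$ whenever $a_1-b_1\ne a_2-b_2$. Hence $\E\xi_j^\gamma<1$ for some $\gamma\in(0,1)$. The $t_j^\pm$ are bounded, so they decay exponentially in $L^2$. So do $q_j^\pm$ and $-\log(1-q_j^\pm)$, which are at most $Ct_j^\pm$. It follows that
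$$A=a_0\prod_j(1-q_j^-),\qquad B=b_0\prod_j(1-q_j^+)$$
are positive with logarithms in $L^2$, and that $\Xi=2+2\sum_jq_j^+$ is integrable. Exchangeability comes from changing the sign of the landscape. With the other sites fixed, $A/B$ is strictly increasing in $a_0$ and strictly decreasing in $b_0$, so it is not constant.

Finally, $|\pi_{j+1}-\pi_j|\le q_j^++q_j^-$, so $\pi_j$ converges. The expression for $\pi_{j+1}$ is nondecreasing in $\varpi$, and its derivative in $\pi_j$ is at least $(1-q_j^+)(1-q_j^-)$. For $p<p'$ this gives
$$\pi_\infty(p')-\pi_\infty(p)\ge\bigl(\pi_0(p')-\pi_0(p)\bigr)\prod_j(1-q_j^+)(1-q_j^-)>0 .$$
The symmetry of $\bar\pi$ again comes from changing signs.
\end{proof}

Thus a long wire can be converted from its head but hardly from its tail, and this is so for both types. The source of the asymmetry is \eqref{eq:amgm}, which would be an equality without randomness.

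Now let $\vec H$ be any network with site law $(A,B)$. Its \emph{realization} is the following undirected network with the base law. Replace each non-input vertex by its own copy of $W_L$, with all weights multiplied by $1/\theta$. For each directed edge $(u,v)$, join the tail of $u$ to the head of $v$ by an undirected edge of weight $w(u,v)$. An input is its own head and tail. The pair at a vertex of $\vec H$ is taken to be the limit $(A,B)$ of its wire.

\begin{lemma}[one-way edges]\label{lem:real}
Let $\theta\to0$ and then $L\to\infty$. In the limit each wire is monochrome and is identified with a vertex of $\vec H$. Almost surely the following hold.
\begin{enumerate}
\item[(a)] If, for given inputs, some state of $\vec H$ is reachable from all states, then the stationary law of the realization converges to that of $\vec H$.
\item[(b)] If there are no inputs and $\vec H$ can reach consensus from every state, then fixation probabilities from monochrome wires converge to those of $\vec H$. In the limit $\theta\to0$, any other starting configuration is first replaced by the outcome of letting each wire fix in isolation.
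\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:avg}, with the moves inside wires as the fast part. In the reduced chain, wire $v$ turns mutant at rate $\sum_u\eta_u\bigl(w(u,v)h^+_{L,v}+w(v,u)t^+_{L,v}\bigr)$, and it turns normal at the corresponding rate. This chain has all the transitions of $\vec H$, and by Lemma~\ref{lem:wire} its rates converge to those of $\vec H$.
\end{proof}

\section{Majority from random fitnesses}\label{sec:maj}

A \emph{circuit} is an acyclic network with site law $(A,B)$, in which the $k$ inputs have no incoming edge and every other vertex has at least one. One vertex, possibly an input, is the \emph{output}. Freeze the inputs at $x\in\{0,1\}^k$ and choose a parent for each other vertex. If the vertices copy their parents in topological order, the result does not depend on the starting state. So the stationary law is unique.

The \emph{response} $\Phi(x)$ is the stationary probability that the output is mutant. It is a random function with $\Phi(0,\dots,0)=0$, and $x\mapsto1-\Phi(1-x)$ has the same law as $\Phi$. Let $\cC_k$ consist of all limits in law of responses of circuits with $k$ inputs.

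Below, $s,s',s'',s_1,s_2,\dots$ are independent copies of $\log(A/B)$, and $S_t=s_1+\dots+s_t$. Let
$$\psi_s(y)=\frac{e^sy}{e^sy+1-y}$$
be the map that adds $s$ to the log-odds of $y$. A single vertex that reads the inputs with weights $c_j$ summing to one has response $\psi_s(\sum_jc_jx_j)$.

\begin{lemma}\label{lem:ops}
Let $\Phi\in\cC_m$, $\Psi,\Psi_1,\dots,\Psi_m\in\cC_k$ and $s$ be independent. Then $\overline\Phi(\Psi_1,\dots,\Psi_m)\in\cC_k$ and $\psi_s(\Psi)\in\cC_k$.
\end{lemma}

\begin{proof}
Both operations are continuous, so we may assume that the functions are responses. For the first, use the outputs of the circuits $\Psi_j$ as the inputs of the circuit $\Phi$, and multiply the weights of $\Phi$ by $1/\theta$. Given the landscape, the $m$ outputs are independent in stationarity, and as $\theta\to0$ the fast circuit sees them as frozen. For the second, add a new output that reads the old one with weight $\theta$. In the reduced chain it flips up at rate $A\Psi$ and down at rate $B(1-\Psi)$. Lemma~\ref{lem:avg} applies in both cases.
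\end{proof}

In particular $\psi_{S_t}(|x|/k)\in\cC_k$. By the central limit theorem, this converges in law as $t\to\infty$ to the random function that equals $\max_jx_j$ or $\min_jx_j$, each with probability $1/2$. We call it a \emph{coin}.

For two inputs, symmetry forces $\E\Phi(e_1)+\E\Phi(e_2)=1$. For three inputs, a general advantage of the minority would suggest that the corresponding sum is at least $1$. The next lemma shows that it need not be.

\begin{lemma}\label{lem:deficit}
There is a $\Phi\in\cC_3$ with $\E\Phi(e_1)+\E\Phi(e_2)+\E\Phi(e_3)<1$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the standard deviation of $S_t$ and put $\eps=e^{-\lambda}$. Define
$$\Psi_1=\psi_{s'}\bigl((1-\eps)x_1+\eps x_2\bigr),\qquad\Psi_2=\psi_{s''}\bigl((1-\eps)x_3+\eps x_2\bigr).$$
Feed these into a coin. The result $\Psi$ equals $\Psi_1+\Psi_2-\Psi_1\Psi_2$ or $\Psi_1\Psi_2$, each with probability $1/2$. Up to errors that are tight as $t\to\infty$, its log-odds are
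$$\begin{array}{c|ccc}
&x=e_1&x=e_2&x=e_3\\\hline
\text{coin}=\max&\lambda&-\lambda&\lambda\\
\text{coin}=\min&-\infty&-2\lambda&-\infty
\end{array}$$
Put $\Phi=\psi_{S_t}(\Psi)$, which lies in $\cC_3$ by Lemma~\ref{lem:ops}. Let $\mathcal N$ be standard normal. By the central limit theorem, as $t\to\infty$,
$$\sum_{j=1}^3\E\Phi(e_j)\to\P(\mathcal N>-1)+\tfrac12\P(\mathcal N>1)+\tfrac12\P(\mathcal N>2)=1-\tfrac12\P(1<\mathcal N\le2)<1 .\qedhere$$
\end{proof}

We now magnify this deficit by iterated composition, as in the amplification arguments of Moore and Shannon \cite{MS} and Valiant \cite{Val}. A Boolean function $g$ is \emph{self-dual} if $g(1-x)=1-g(x)$.

\begin{prop}\label{prop:maj}
Every monotone self-dual Boolean function of $k$ variables belongs to $\cC_k$. In particular the majority $\Maj$ of three variables does.
\end{prop}

\begin{proof}
Take $\Phi$ from Lemma~\ref{lem:deficit} and write the sum there as $1-\gamma$, with $0<\gamma\le1$. By symmetry, the values of $\E\Phi$ at the three inputs with two mutants sum to $2+\gamma$. Hence
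$$\E\,\overline\Phi(p,p,p)=p-\gamma p(1-p)(1-2p).$$
Let $\Psi^{(0)}=\psi_s(|x|/3)$, and obtain $\Psi^{(n+1)}$ by feeding three independent copies of $\Psi^{(n)}$ into an independent copy of $\Phi$. By multilinearity, $p_n=\E\Psi^{(n)}(e_j)$ does not depend on $j$ and satisfies
$$p_{n+1}=p_n-\gamma p_n(1-p_n)(1-2p_n).$$
Since $p_0=\E\frac A{A+2B}<\E\frac A{A+B}=\frac12$, we get $p_n\to0$. By symmetry, $\Psi^{(n)}\to\Maj$ in probability.

It is classical that $\Maj$ and the projections generate all monotone self-dual functions \cite{Post}. Indeed, such a function of at most two variables is a projection. With three or more variables, two of the first three are equal, and monotonicity gives
$$g(x,y,z,\dots)=\Maj\bigl(g(x,x,z,\dots),\,g(x,y,y,\dots),\,g(z,y,z,\dots)\bigr).$$
Induction and Lemma~\ref{lem:ops} finish the proof.
\end{proof}

\section{Proofs of Theorems~\ref{th:curves}(a) and~\ref{th:weak}}\label{sec:proofs}

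Theorem~\ref{th:curves}(a) is the case (W) of the following statement.

\begin{prop}\label{prop:curves}
Fix either base law, $\rho\in\cR$ and $\eps>0$. There is a connected undirected network whose averaged fixation probability after seeding at density $p$ is within $\eps$ of $\rho(p)$ for all $p$. There is also one with $\sum_v\E\varphi(e_v)<\eps$.
\end{prop}

\begin{proof}
\emph{Step 1: feeding back the output.} Let $\Gamma\in\cC_k$ be a random monotone Boolean function. Take circuits whose responses $\Phi$ converge to $\Gamma$, coupled so that the convergence is in probability. Since $\psi_s$ fixes $0$ and $1$, we may assume that the output $z$ is not an input. Turn the inputs into ordinary vertices, with fresh pairs $(A_i,B_i)$, and give each an incoming edge of weight $\theta'$ from $z$. Call this network $\vec H$. Every vertex is reachable from $z$, so consensus is reachable from every state.

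As $\theta'\to0$, the reduced chain lives on the states $x\in\{0,1\}^k$ of the former inputs. Coordinate $i$ flips up at rate $A_i\Phi(x)$ and down at rate $B_i(1-\Phi(x))$. If $\Phi$ is replaced by the monotone Boolean function $\Gamma$, this chain moves monotonically to consensus on the type $\Gamma(x)$.

Take the realization of $\vec H$, and take limits in the order $\theta\to0$, $L\to\infty$, $\theta'\to0$, $\Phi\to\Gamma$. The $k$ input wires are independent of one another and of $\Gamma$. By Lemmas~\ref{lem:wire} and~\ref{lem:real} and bounded convergence, the averaged fixation probability after seeding tends to
\begin{equation}\label{eq:limitcurve}
\E\,\overline\Gamma\bigl(\bar\pi(p),\dots,\bar\pi(p)\bigr).
\end{equation}

\emph{Step 2: a single mutant.} Take $\Gamma=\Maj$. After the first two limits, $\sum_v\E\varphi(e_v)$ is at most $\sum_{i\in\vec H}\E[\Xi_i\,\varphi_{\vec H}(e_i)]$, by dominated convergence. As $\theta'\to0$, every term vanishes except those of the three former inputs. These vanish as $\Phi\to\Maj$, because $\Maj(e_i)=0$. This proves the second claim.

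\emph{Step 3: a random threshold.} Let $J=2^d$ be large. Choose $0<p_1<\dots<p_J<1$ with $\rho(p_j)=(j-\frac12)/J$ and $p_{J+1-j}=1-p_j$. Put $y_j=\bar\pi(p_j)\in(0,1)$. Let $k$ be a large prime, so that no $ky_j$ is an integer. For $c\in\{0,1\}^d$ put $j(c)=J-\sum_ic_i2^{i-1}$, and define
$$g(x,c)=\one\{|x|>ky_{j(c)}\}.$$
This function is monotone and self-dual in $(x,c)$. Substitute $d$ independent coins for $c$. By Proposition~\ref{prop:maj} and Lemma~\ref{lem:ops}, the function $\Gamma(x)=\one\{|x|>ky_j\}$, with $j$ uniform on $\{1,\dots,J\}$, belongs to $\cC_k$.

Since $\bar\pi$ is strictly increasing, the law of large numbers shows that \eqref{eq:limitcurve} tends to $\#\{j:p_j<p\}/J$ as $k\to\infty$, for $p\notin\{p_1,\dots,p_J\}$. This is within $1/J$ of $\rho(p)$. All the curves are nondecreasing and $\rho$ is continuous, so approximation on a fine finite grid gives uniform approximation.
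\end{proof}

\noindent{\sc Proof of Theorem~\ref{th:weak}:}
We expand about the voter model, as is usual for weak selection; see for example \cite{Chen}. Let $D_v(\eta)=\sum_uw(u,v)\one\{\eta_u\ne\eta_v\}$. Let $\nabla_vF$ be the value of $F$ with $\eta_v=1$ minus its value with $\eta_v=0$. The generator is that of the voter model plus $\delta K$, where $K=\sum_v\sigma_vD_v\nabla_v$. With $\mathsf G$ the Green operator of the voter model up to consensus,
$$\varphi=\sum_{j\ge0}\delta^j(\mathsf GK)^j\frac{|\eta|}N$$
for small $\delta$. Odd terms have mean zero, and the term $j=2$ has mean $\delta^2N^{-1}\E[\sigma^2]\sum_v\mathsf G(D_v\nabla_v\mathsf GD_v)$.

The voter model is dual to coalescing random walks with jump rates $w$ \cite{Lig}. Let $g_v(x,y)$ be the sum over $u$ of $w(u,v)$ times the expected time that two walks from $u$ and $v$ spend at the unordered pair $\{x,y\}$ before meeting. Then $\mathsf GD_v=\sum_{\{x,y\}}g_v(x,y)\one\{\eta_x\ne\eta_y\}$, so
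$$\nabla_v\mathsf GD_v=\sum_{y\ne v}g_v(v,y)(1-2\eta_y).$$
Start the voter model from Bernoulli$(p)$ and consider $\one\{\eta_u\ne\eta_v\}(1-2\eta_y)$ at time $t$. Given the dual walks, its mean is $2p(1-p)(1-2p)$ if $u,v,y$ have three distinct ancestors, and zero otherwise. Let $\tau(u,v,y)$ be the expected time until two of three walks from $u,v,y$ first meet. The coefficient of $\delta^2$ in $\rho_G(p)$ is then $\kappa p(1-p)(1-2p)$, with
\begin{equation}\label{eq:kappa}
\kappa=\frac{2\E[\sigma^2]}N\sum_v\sum_{u,y\ne v}w(u,v)\,g_v(v,y)\,\tau(u,v,y).
\end{equation}
This is positive because some $v$ has two distinct neighbors $u,y$. Finally, $\rho_G(p)-p$ is a polynomial of degree at most $N$ that vanishes at $0,\frac12,1$, and $NP_G=\rho_G'(0)$. This gives both expansions.\hfill$\Box$

\section{A scaling result for simple graphs}\label{sec:scaling}

We now replace vertices by islands of size about $1/\delta$, and weights by paths. Fix a connected weighted undirected graph $H$ with vertex set $I$, or $I\cup\{o\}$ where $o$ is an \emph{external} vertex. Each $i\in I$ has a mass $m_i>0$ and is declared either a \emph{star} or a \emph{clique}. Let $n$ be a large real number, let $\delta\le2/n$, and put $\ell=\lceil\log n\rceil$. Build a simple graph as follows.
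\begin{itemize}
\item Island $i$ consists of a \emph{port} and $n_i=m_in+O(\ell)$ \emph{leaves}, all adjacent to the port. In a clique the leaves are also adjacent to one another. The vertex $o$ remains a single vertex and is its own port.
\item Each edge $ij$ of $H$ becomes a path of $\ell_{ij}=\lceil\ell/w(i,j)\rceil$ edges between the two ports.
\end{itemize}
Let $\cL$ be the generator of the model on this graph. Constants may depend on $H$, the masses and the $O(\ell)$ term, but never on the landscape or the configuration.

Let $\omega_i$ equal $1$ on island $i$, decrease linearly to $0$ along each path leaving it, and vanish elsewhere. Put
$$X_i=\sum_v\omega_i(v)\eta_v,\qquad N_i=\sum_v\omega_i(v)=m_in+O(\ell),\qquad x_i=X_i/N_i .$$
Let $\zeta_i$ be the type at port $i$, and write $\zeta=(\zeta_i)_{i\in I}$. Let $d$ be the indicator that the ports, including $o$, are not all of one type. Let $D_i$ and $D_i'$ count the discordant edges inside island $i$ and on the paths leaving it.

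Write $\bar\sigma_i$ for the mean of $\sigma$ over the leaves of island $i$, and put $Y_i=\sum_{\text{leaves }v}(\sigma_v-\bar\sigma_i)\eta_v$. Define
$$(\sigma_i^*,r_i)=\begin{cases}(\sigma_{{\rm port}\,i}+\bar\sigma_i,\ 1)&\text{for a star,}\\(2\bar\sigma_i,\ n_i+1)&\text{for a clique,}\end{cases}
\qquad s_i=\delta N_i\sigma_i^* .$$
The $s_i$ are uniformly bounded. If $n\to\infty$ and $\delta n\to1$, then in probability
\begin{equation}\label{eq:slimit}
s_i-s_i^\circ\to0,\qquad\text{where } s_i^\circ=\begin{cases}m_i\sigma_{{\rm port}\,i}&\text{for a star,}\\0&\text{for a clique.}\end{cases}
\end{equation}
So a star feels the bias of its center, while a clique is neutral.

Let $Q$ be the generator on $\{0,1\}^I$ given by \eqref{eq:rates} on $H$, with $a_i=f(s_i)/m_i$ and $b_i=f(-s_i)/m_i$. The type $\zeta_o$ enters $Q$ as a parameter. For $F:\{0,1\}^I\to\mathbb R$ define
$$\widehat F=\overline F\bigl((u_{s_i}(x_i))_{i\in I}\bigr).$$
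Errors will be measured by
$$\cE=\frac1n\sum_{i\in I}\Bigl[D_i+\ell\bigl(D_i'+r_i|Y_i|+r_i\one\{D_i>0\}\bigr)\Bigr].$$
At most $D_i$ leaves disagree with port $i$. A path vertex can disagree with it only if that path has a discordant edge. Hence
\begin{equation}\label{eq:xz}
|x_i-\zeta_i|\le C\cE .
\end{equation}

\begin{prop}\label{prop:scale}
For large $n$ and every landscape, the following hold.
\begin{enumerate}
\item[(a)] $|n\ell\,\cL\widehat F-QF(\zeta)|\le C\|F\|_\infty(\cE+d/\ell)$ for every $F$.
\item[(b)] There is a function $\cB$ with $0\le\cB\le C\ell^{-1}\sum_ix_i$ and $n\ell\,\cL\cB\le-\cE+Cd/\ell$. It changes by at most $C/(n\ell)$ at any flip.
\end{enumerate}
Neither $\widehat F$ nor $\cB$ depends on $\eta_o$, so both statements remain true if $o$ has further neighbors.
\end{prop}

Part (b) says that the error in (a) can be absorbed by a small perturbation of the test function, in the manner of \cite{Kur}. Its proof is in Appendix~\ref{app:corr}.

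\medskip\noindent{\sc Proof of Proposition~\ref{prop:scale}(a):}
Since $\omega_i$ is linear along the paths, summation by parts gives
\begin{equation}\label{eq:LX}
\cL X_i=\sum_j\frac{\zeta_j-\zeta_i}{\ell_{ij}}+\delta\sum_{uv\text{ discordant}}\bigl(\omega_i(u)\sigma_u+\omega_i(v)\sigma_v\bigr),
\end{equation}
where $j$ runs over the neighbors of $i$ in $H$. Path edges contribute $O(D_i')$ to the last sum. The $D_i^\circ\le n_i$ discordant edges from the port to the leaves contribute $(\sigma_{{\rm port}\,i}+\bar\sigma_i)D_i^\circ+(1-2\zeta_i)Y_i$. In a clique with $Z$ mutant leaves, the edges between leaves contribute $2\bar\sigma_iZ(n_i-Z)+(n_i-2Z)Y_i$. For both kinds of island, the last sum in \eqref{eq:LX} is therefore
$$\sigma_i^*D_i+O\bigl(D_i'+r_i|Y_i|+r_i\one\{D_i>0\}\bigr).$$

Regard $\widehat F$ as a smooth function of $x$, and assume $\|F\|_\infty\le1$. Flips caused by edges of island $i$ occur at total rate $(2+O(\delta))D_i$. They change $x_i$ by $\pm1/N_i$ and leave the other coordinates alone. Flips caused by path edges have rate $O(\sum_iD_i')$ and size $O(1/n)$. By Taylor's theorem,
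$$\cL\widehat F=\sum_i\partial_i\widehat F\sum_j\frac{\zeta_j-\zeta_i}{N_i\ell_{ij}}+\sum_i\frac{D_i}{N_i^2}\bigl(s_i\partial_i\widehat F+\partial_i^2\widehat F\bigr)+O\Bigl(\frac{\cE}{n\ell}\Bigr).$$
The middle sum vanishes, because $\overline F$ is multilinear and $u_s''+su_s'=0$.

Now multiply by $n\ell$. Replacing $n\ell/(N_i\ell_{ij})$ by $w(i,j)/m_i$ costs $O(d/\ell)$. By \eqref{eq:xz}, evaluating $\partial_i\widehat F$ at $\zeta$ instead of $x$ costs $O(\cE)$. At $\zeta$, this derivative is $f(s_i)\nabla_iF(\zeta)$ if $\zeta_i=0$, and $f(-s_i)\nabla_iF(\zeta)$ if $\zeta_i=1$. What remains is $QF(\zeta)$.\hfill$\Box$

\medskip\noindent{\sc Proof of Theorem~\ref{th:curves}(b):}
Let $H$ be the network that Proposition~\ref{prop:curves} gives for the base law (S), with $\eps/2$ in place of $\eps$. Make every vertex a star of mass $1$, with no external vertex, and take $n=1/\delta$. The resulting simple graph has $O(1/\delta)$ vertices.

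Fix the landscape and a starting configuration. Let $\alpha$ and $\beta$ be the expected integrals of $\cE/(n\ell)$ and $d/(n\ell)$ up to consensus; both are finite. Dynkin's formula for $\cB$ gives $\alpha\le C(1+\beta)/\ell$. Next let $F$ be the mean consensus time of $Q$, which is bounded and satisfies $QF=-d$. Dynkin's formula for $\widehat F$ gives $\beta\le C(1+\alpha+\beta/\ell)$. Hence $\beta=O(1)$ and $\alpha=O(1/\ell)$.

Finally let $F$ be the fixation probability for $Q$, so that $QF=0$. A third application of Dynkin's formula gives
$$\sup_\eta|\varphi(\eta)-\widehat F(\eta)|=O(1/\ell).$$
Under Bernoulli$(p)$ we have $x_i\to p$ in probability, uniformly in $p$. By \eqref{eq:slimit}, $\rho_G(p)$ therefore converges uniformly to the averaged fixation probability of $H$ under (S), seeded at density $p$.\hfill$\Box$

\section{Proof of Theorem~\ref{th:exp}}\label{sec:exp}

We attach many copies of one gadget to a common hub $o$. A similar layout is used to build amplifiers of selection in \cite{PTCN}. Here each gadget returns fewer mutants to the hub than a neutral gadget would.

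\subsection{The gadget}

In the setting of Section~\ref{sec:scaling}, suppose that $o$ has exactly three neighbors $1,2,3\in I$, joined to it by edges of weight $1$. Put $y(\zeta)=\zeta_1+\zeta_2+\zeta_3$. Write $Q_0$ and $Q_1$ for the generator $Q$ with $\zeta_o=0$ and $\zeta_o=1$. Under $Q_0$ the mutants die out. For $\gamma\ge0$, let $U(\zeta)$ be the expected time integral of $y+\gamma\one\{\zeta\ne0\}$ under $Q_0$, and put
$$R(s)=Q_1U(0)=\sum_{i=1}^3\frac{f(s_i)}{m_i}\,U(e_i).$$
This is a continuous function of $s=(s_i)_{i\in I}$. It measures the return to the hub per unit of time that the hub is mutant. When $s=0$ and $\gamma=0$, its value is $3$.

\begin{lemma}\label{lem:gadget}
One can choose $H$, the masses, the kinds of the islands and $\gamma>0$ so that $\E R(s^\circ)<1.6$.
\end{lemma}

\begin{proof}
Use the base law (S). By Proposition~\ref{prop:maj}, there is a circuit with inputs $1,2,3$ and a non-input output $z$ whose response is as close as we like to $\Maj$ in probability. Multiply all its weights by a small constant, which does not change the response. Add edges of weight $1$ from $z$ to the three frozen inputs, and take the realization. For inputs $x\in\{0,1\}^3$, let
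$$J_i(x)=\sum_vw(v,i)\,\P(\eta_v\ne x_i\mid\text{landscape}),$$
computed under the stationary law of the realization. By Lemma~\ref{lem:real}(a), we can arrange that $J_i\le2$ and that $J_i(x)$ is as close as we like, in probability, to $|\Maj(x)-x_i|$.

Make the vertices of the wires stars of mass $1$. Make the three inputs cliques of mass $m$, and join them to $o$. This defines $H$. Take $s=s^\circ$ and $\gamma=0$, and let $m\to\infty$. By Lemma~\ref{lem:avg}, on the time scale $m$ the cliques follow under $Q_0$ the chain in which $x_i$ flips at rate $J_i(x)+x_i$. Moreover $U(e_i)/m$ converges to the expected integral of $|x|$ for this chain, started at $e_i$.

That expectation is bounded, since all flip rates are at most $3$, downward rates are at least $1$, and the state $0$ is absorbing. It is continuous in $J$. When $J_i(x)=|\Maj(x)-x_i|$ it equals $1/2$, because the only move from $e_i$ is to $0$, at rate $2$. There are finitely many landscapes, so $\E R(s^\circ)$ can be made arbitrarily close to $3/2$. Fix such a gadget, and then take $\gamma>0$ small.
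\end{proof}

\subsection{Many gadgets on one hub}

Fix the gadget, and put $\Lambda=\sum_im_i$. Given $\delta$ and $N$, let
$$M=\lfloor\delta N/\Lambda\rfloor,\qquad n=N/(\Lambda M),\qquad\text{so that}\quad 1\le\delta n\le1+1/M .$$
The hypotheses of the theorem let us assume that $n$ and $M$ exceed any given constants. Let $G$ consist of $M$ copies of the simple graph of Section~\ref{sec:scaling}, sharing only the vertex $o$. Adjust the numbers of leaves in each copy by $O(\ell)$ so that $G$ has exactly $N$ vertices. A superscript $j$ will refer to the $j$-th copy.

The variables $R^j=R(s^j)$ are independent and bounded. By \eqref{eq:slimit} and Lemma~\ref{lem:gadget}, their means are at most $1.7$. Call the landscape \emph{good} if $\sum_jR^j\le1.8M$. By Hoeffding's inequality,
\begin{equation}\label{eq:good}
\P(\text{the landscape is not good})\le e^{-cM}.
\end{equation}

Within one copy put $V=\widehat U+K\cB$, where $K$ is a constant chosen below and $n$ is so large that $\ell\ge K$. Since $\gamma>0$, we have $U(\zeta)\ge c$ for $\zeta\ne0$, while $U(0)=0$. Therefore
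\begin{equation}\label{eq:V}
c\sum_ix_i\le V\le C\sum_ix_i ,
\end{equation}
and $V$ changes by at most $C/n$ at a flip. Here and below, $c$ and $C$ do not depend on $K$. By the definitions of $U$ and $R$,
$$QU(\zeta)\le-y-\gamma\one\{\zeta\ne0\}+\zeta_o\bigl(R+C\one\{\zeta\ne0\}\bigr).$$
We have $d\le\one\{\zeta\ne0\}+\zeta_o$. By \eqref{eq:xz} and \eqref{eq:V}, we also have $\one\{\zeta\ne0\}\le C(V+\cE)$. Proposition~\ref{prop:scale} now gives, for $n$ large in terms of $K$,
\begin{equation}\label{eq:LV}
n\ell\,\cL V\le-y+\zeta_o(R+CV+0.1)-(K-C)\cE .
\end{equation}
The terms of order $Kd/\ell$ have been absorbed by $\gamma\one\{\zeta\ne0\}$ and $0.1\,\zeta_o$.

Let $\omega_o$ equal $1$ at $o$, decrease linearly to $0$ along the $3M$ paths leaving $o$, and vanish elsewhere. Put $X_o=\sum_v\omega_o(v)\eta_v$. These paths have length $\ell$, so as in \eqref{eq:LX},
\begin{equation}\label{eq:LXo}
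\ell\,\cL X_o=\sum_j\bigl(y^j-3\zeta_o+O(\cE^j)\bigr).
\end{equation}
Fix $\lambda\in(0,1)$ so small that $\lambda V\le1/2$ always, and define
$$W=\exp\Bigl(\frac{2\lambda X_o}{3n}\Bigr)\prod_{j=1}^M(1+\lambda V^j)\ \ge1 .$$

A flip changes at most one of the $V^j$. If it leaves $X_o$ unchanged, the relative change in $W$ is exactly $\lambda\Delta V^j/(1+\lambda V^j)$. Otherwise there is an additional term $2\lambda\Delta X_o/(3n)+O(\lambda/n^2)$. Flips of the second kind are caused by path edges, so their total rate is $O(n\ell^{-1}\sum_j\cE^j)$. With \eqref{eq:LXo}, this gives
$$\frac{n\ell\,\cL W}{\lambda W}\le\sum_j\Bigl[\frac{n\ell\,\cL V^j}{1+\lambda V^j}+\frac23y^j-2\zeta_o+C\cE^j\Bigr].$$
Insert \eqref{eq:LV} and use $\frac23\le(1+\lambda V^j)^{-1}\le1$. The terms in $y^j$ have nonpositive sum. So do those in $\cE^j$, once $K$ is fixed large enough. We are left with
$$\frac{n\ell\,\cL W}{\lambda W}\le\zeta_o\sum_j\bigl(R^j+CV^j-1.9\bigr).$$

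For a good landscape, there is thus a constant $\eps>0$ such that $W$ is a supermartingale until $\sum_jV^j$ first exceeds $\eps M$. By \eqref{eq:V} we may take $\eps$ so small that this must happen if the mutants fix. At that time $W\ge e^{\lambda\eps M/2}$. A single mutant, at any vertex, has $W-1\le C/n\le C\delta$. Optional stopping for the nonnegative process $W-1$ gives
$$\varphi(e_v)\le\frac{C\delta}{e^{\lambda\eps M/2}-1}.$$
For the remaining landscapes, \eqref{eq:trivial} gives $\varphi(e_v)\le3\delta$. Combining these bounds with \eqref{eq:good} and $M\ge\delta N/(2\Lambda)$,
$$NP_G(v)\le C\delta N\,e^{-c\delta N}\le e^{-c\delta N/2},$$
as soon as $\delta N$ is large. This proves Theorem~\ref{th:exp}.\hfill$\Box$

\section{Further questions and biological interpretation}\label{sec:further}

Our graphs are designed for the purpose. They are far from regular, and we have not estimated the constants, which are surely very large. The results show that no argument valid for all graphs can establish a minority advantage beyond the perturbative regime. They say nothing against such an advantage on a particular lattice. Three questions remain.

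\begin{problem}
Is there an absolute constant $c>0$ such that $P_G\ge1/N$ on every connected graph whenever $\delta\le c/N$? By Theorem~\ref{th:exp}, the order $1/N$ could not be improved.
\end{problem}

\begin{problem}
Does Theorem~\ref{th:exp} hold for every $\delta\in(0,1)$? For $\delta$ not small, we obtain suppression only on weighted graphs, and with no rate.
\end{problem}

\begin{problem}
Can $P_G<1/N$ occur on vertex-transitive graphs, or for arbitrarily small $\delta$ on simple graphs of bounded degree?
\end{problem}

One motivation in \cite{FKMP} was that a variable microenvironment may help a neutral first mutation to spread through a tissue compartment. Our results show that such a conclusion depends on the architecture of the tissue, and not only on the statistics of the environment. The same fitness law that helps a mutant on a line can all but exclude it on another graph, although the two graphs give identical fixation probabilities when the environment is uniform.

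\appendix

\section{Proof from Section~\ref{sec:wires}}\label{app:avg}

{\sc Proof of Lemma~\ref{lem:avg}:}
We have $\cA\Pi=\Pi\cA=0$, and the kernel of $\Pi$ is the range of $\cA$. For $F=\Pi F$ we may therefore choose $F'$, linearly in $F$, with $\cA F'=\Pi\cA'F-\cA'F$. Then
$$\cA_\theta(F+\theta F')=\Pi\cA'F+\theta\cA'F' .$$
Applying this to $F_t=e^{t\Pi\cA'\Pi}F$ in Duhamel's formula gives $e^{t\cA_\theta}F=F_t+O(\theta)$, locally uniformly in $t$. For general $F$,
$$e^{\sqrt\theta\cA_\theta}F=e^{\cA/\sqrt\theta}F+O(\sqrt\theta)=\Pi F+o(1),$$
and the convergence of the semigroups follows.

Any limit point of stationary laws is invariant for the limiting semigroup, which gives the statement about stationary laws. In the absorbing case, the probability of absorption by time $1$ is bounded below, uniformly in the starting state and in small $\theta$. The absorption times thus have uniform geometric tails, and dominated convergence gives the last statement.\hfill$\Box$

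\section{Proof from Section~\ref{sec:scaling}}\label{app:corr}

{\sc Proof of Proposition~\ref{prop:scale}(b):}
Fix an island $i$ and drop the subscript, except on $N_i$ and $n_i$. Write $\iota=\one\{D>0\}$. We construct $\cB_i$ with $0\le\cB_i\le Cx$, changing by $O(1/n)$ at each flip, such that
\begin{equation}\label{eq:goal}
n^2\cL\cB_i\le-\bigl[D+rY^2+\ell^2(r\iota+D')\bigr]+Cnd/\ell .
\end{equation}
Since $Y=0$ when $D=0$, we have $\ell|Y|\le(Y^2+\ell^2\iota)/2$. Hence $\cB=\ell^{-1}\sum_i\cB_i$ has the required properties.

The weights $\sigma_v-\bar\sigma$ sum to zero over the leaves. For both kinds of island this gives $\cL Y=-rY+O(\delta D)$. Leaves flip at total rate $O(D)$, and $\delta|Y|\le C$. Therefore
\begin{equation}\label{eq:Y}
\cL(Y^2)\le-2rY^2+CD .
\end{equation}
Also $|Y|\le2X$, so $Y^2/n^2\le Cx$.

For $K\ge1$ define
$$\chi_K(X)=(1-e^{-X/K})(1-e^{-(N_i-X)/K}),\qquad E_K(X)=e^{-X/K}+e^{-(N_i-X)/K}.$$
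Then $0\le\chi_K\le X/K$, $|\chi_K'|\le E_K/K$ and $\chi_K''=-E_K/K^2$. A jump $\Delta$ of $X$ has $|\Delta|\le1$, so it changes $\chi_K$ by at most $\chi_K'\Delta-E_K\Delta^2/(6K^2)$.

Each discordant edge of the island causes jumps of size $1$ at rate at least $1$. Each discordant edge on an adjacent path has an endpoint with $\omega_i\ge c/\ell$, and it flips that endpoint at rate at least $1/2$. By \eqref{eq:LX} and $\delta\le2/n$, we have $|\cL X|\le Cd/\ell+4(D+D')/n$. Thus
$$\cL\chi_K\le\frac{E_K}K\Bigl[\frac{Cd}\ell+\frac{4(D+D')}n-\frac{D+cD'/\ell^2}{6K}\Bigr].$$
Take $K=n/48$, for which $c\le E_K\le2$, and then $K=\sqrt n$. For large $n$ we get
\begin{align}
n^2\cL\chi_{n/48}&\le-cD+CD'+Cnd/\ell,\label{eq:c1}\\
n^{3/2}\cL\chi_{\sqrt n}&\le-c\sqrt n\,E_{\sqrt n}\,(D+D'/\ell^2)+Cnd/\ell .\label{eq:c2}
\end{align}
Define
$$\cB_i=n^{-2}Y^2+C_1\chi_{n/48}+n^{-1/2}\chi_{\sqrt n}.$$
It has the stated size and jumps. For $C_1$ large, \eqref{eq:Y}, \eqref{eq:c1} and \eqref{eq:c2} give
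$$n^2\cL\cB_i\le-2rY^2-2D-c\sqrt n\,E_{\sqrt n}\,(D+D'/\ell^2)+CD'+Cnd/\ell .$$
To obtain \eqref{eq:goal}, it remains to check that for large $n$,
\begin{equation}\label{eq:last}
(\ell^2+C)(r\iota+D')\le D+c\sqrt n\,E_{\sqrt n}\,(D+D'/\ell^2).
\end{equation}

If $\min(X,N_i-X)\le\sqrt n$, then $E_{\sqrt n}\ge1/e$. Also $r\iota\le2D$, because a clique containing both types has at least $n_i$ discordant edges. So \eqref{eq:last} follows from $\ell^4=o(\sqrt n)$.

Otherwise there are at least $\sqrt n/2$ leaves of each type, since the port and the paths contribute only $O(\ell)$ to $N_i$. Then $D\ge c'r\sqrt n$ for some $c'>0$, while $D'=O(\ell)$. So \eqref{eq:last} holds in this case too.\hfill$\Box$

\end{document}
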